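# Koszul syzygies over short local algebras, and the Backelin–Roos property

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local algebra is absolutely Koszul if every module has a Koszul syzygy. A commutative Koszul algebra is absolutely Koszul if it is a Golod image of a complete intersection (the Backelin–Roos property). The converse was left open by Conca, Iyengar, Nguyen and Römer. We show that it fails over every field. There is a counterexample of length 16 with radical cube zero, and a Gorenstein counterexample of length 32. It still fails if one allows generalized Golod rings of bounded level, and a bounded number of Golod homomorphisms. We also show that a short local algebra of embedding dimension at least 3, commutative or not, is absolutely Koszul once it has a right module of $\Omega$-growth 1.

*Mathematics Subject Classification.* Primary 13D02, 16S37. Secondary 13D07, 16G10.

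## 1. Introduction.

Let $k$ be any field. We consider finite-dimensional local $k$-algebras $A$ with radical $J$ and $A/J=k$. Modules over $A$ are finitely generated left modules, unless stated otherwise, and need not be graded. We write $\Omega M$ for the first syzygy of $M$ and $\beta_n(M)$ for its Betti numbers.

We use the terminology of Ringel and Zhang [RZ1]. The *$\Omega$-growth* of $M$ is $\gamma(M)=\limsup_n\beta_n(M)^{1/n}$, and $\gamma_A=\gamma(k)$. The algebra is *short* if $J^3=0$, and its *Hilbert type* is then $(e,a)=(\dim J/J^2,\dim J^2)$.

**1.1. Koszul syzygies.** Let $F$ be the minimal free resolution of $M$, and let $\operatorname{lin}F$ be its linear part. If $A$ is graded and generated in degree 1, one obtains $\operatorname{lin}F$ by deleting all terms of degree at least 2 from the matrices of $F$. The module $M$ is *Koszul* if $H_i(\operatorname{lin}F)=0$ for all $i>0$ [HI]. The algebra is *Koszul* if the module $k$ is Koszul. It is *absolutely Koszul* if every module has a Koszul syzygy [IR].

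Over a short algebra, the Betti numbers of a Koszul module eventually satisfy $\beta_{n+1}=e\beta_n-a\beta_{n-1}$, see [RZ1]. Over an absolutely Koszul short algebra, this one recursion therefore governs all modules. Roos [R] showed that a commutative short Koszul algebra need not be absolutely Koszul. So one would like to know what makes an algebra absolutely Koszul.

**1.2. The Backelin–Roos property.** A surjection $Q\to R$ of commutative noetherian local rings is a *Golod homomorphism* if the Poincaré series satisfy
$$P^R_k(z)=\frac{P^Q_k(z)}{1-z\,(P^Q_R(z)-1)}.$$
A commutative algebra $A$ has the *Backelin–Roos property* if there is a Golod homomorphism $Q\to A$ with $Q$ a complete intersection.

Herzog and Iyengar [HI, 5.9] proved that a Koszul algebra with this property is absolutely Koszul. This has been the standard way to produce absolutely Koszul algebras. It applies to rings with a Conca generator [AIS], to Gorenstein rings with $J^4=0$ and an exact zero divisor [HS], and to several Veronese algebras [CINR]. Whether every absolutely Koszul algebra arises in this way was left open in [CINR]. See [AS] for a study of both properties when $\dim J^2/J^3$ is small, and [AJK] for a recent account. The answer is negative.

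**Theorem 1.** *Let $A$ be the factor algebra of $k[X,Y,T,U_0,\dots,U_4]$ modulo the monomials*
$$X^2,\ XY,\ Y^2,\ T^2,\ TU_0,\ XU_2,\ YU_1,\ YU_3,\ YU_4,\quad U_iU_j\ \ (0\le i\le j\le4)$$
*and the binomials*
$$XU_0+TU_1,\quad XU_1+TU_2,\quad YU_0+TU_3,\quad XU_3+TU_4,\quad XU_4+YU_2 .$$
*Then $A$ is short of Hilbert type $(8,7)$. It is absolutely Koszul and does not have the Backelin–Roos property. Commutative short algebras with these two properties exist for every Hilbert type $(e,a)$ with $7\le a\le e-1$.*

**Theorem 2.** *There is a commutative graded Gorenstein algebra with Hilbert series $1+15z+15z^2+z^3$ which is absolutely Koszul and does not have the Backelin–Roos property.*

The Loewy lengths cannot be lowered. A ring with $J^2=0$ is Golod, and a short Gorenstein algebra over an algebraically closed field has the Backelin–Roos property (see [AIS]).

**1.3. Weaker forms of the question.** Let $\pi(R)$ be the homotopy Lie algebra of a commutative local ring $R$. One calls $R$ *generalized Golod of level at most $n$* if $\pi^{>n}(R)$ is a free Lie algebra [Av2]. Rings with the Backelin–Roos property have level at most 2.

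One might try to repair the converse by allowing a higher level, or by allowing several Golod homomorphisms in succession. No fixed bounds suffice, even if both changes are made.

**Theorem 3.** *Let $n\ge1$. There are commutative absolutely Koszul algebras which are not generalized Golod of level at most $n$. They can be chosen short, or Gorenstein with $J^4=0$.*

**Theorem 4.** *Let $n,r\ge1$. There is a commutative absolutely Koszul algebra $A$ with the following property. If $R_0\to R_1\to\dots\to R_s=A$ are Golod homomorphisms and $R_0$ is generalized Golod of level at most $n$, then $s\ge r$.*

We do not decide here whether every commutative absolutely Koszul algebra is generalized Golod of some level.

**1.4. Modules of slow growth.** For short algebras there is another source of Koszul syzygies, which does not need commutativity.

**Theorem 5.** *Let $A$ be a short local algebra, not necessarily commutative, with $e\ge3$. If there is a right module $N$ with $\gamma(N)=1$, then every left module has a Koszul syzygy.*

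This covers the short algebras with $e\ge 3$ which are not self-injective and have a non-projective Gorenstein-projective module (7.3). It also gives a second, elementary proof that the algebra displayed in Theorem 1 is absolutely Koszul (7.4).

**1.5. Outline of the paper.** Section 2 gives a sufficient condition for absolute Koszulness in terms of noetherian factor algebras of the Yoneda algebra. Section 3 shows that commuting elements of $\pi(A)$ obstruct Golod homomorphisms. The two can occur together because the factor algebra in section 2 need not be a Hopf algebra quotient, or have central squares. Theorem 1 is proved in section 4, Theorems 2 and 3 in section 5, Theorem 4 in section 6, and Theorem 5 in section 7.

Some of the tools are old. The coherence argument in 2.2 is that of Piontkovski [P]; compare Backelin and Roos [BR]. The link between coherence and Koszul syzygies is found in [MZ] and [Y]. Trivial extensions were used to prescribe parts of $\pi(A)$ by Löfwall and Roos [LR], and to pass to Gorenstein rings by Bøgvad [B]. The linearization in 4.2 is a homogeneous form of Higman's trick.

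## 2. Admissible quotients.

In sections 2 to 6, $A=\bigoplus_{i\ge 0} A_i$ is a commutative finite-dimensional graded Koszul algebra, generated by $A_1$. We write $(-)^*$ for the $k$-dual.

**2.1. Koszul duality.** Let $X_1,\dots,X_e$ be a basis of $A_1$, with dual basis $x_1,\dots,x_e$. The Yoneda algebra $E=E(A)=\operatorname{Ext}_A(k,k)$ is generated by the $x_i$, with defining relations
$$\sum_{i,j}\xi(X_iX_j)\,x_ix_j=0\qquad(\xi\in A_2^*).$$
These are symmetric, so reversing words is an anti-automorphism $h\mapsto\tilde h$ of $E$.

Let $M=\bigoplus_{i\ge0}M_i$ be a graded $A$-module and $B$ a right $E$-module. We form the complex
$$K(B,M):\quad\cdots\to B\otimes M_2^*\to B\otimes M_1^*\to B\otimes M_0^*\to0,\qquad b\otimes\xi\mapsto\sum_i bx_i\otimes X_i\xi ,$$
with $B\otimes M_i^*$ in homological degree $i$. We call it *acyclic* if $H_i=0$ for all $i>0$. We use the following standard facts [PP, Chapter 2].

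* **(K1)** The complex $K(E,A)$ is a linear free resolution of the left $E$-module $k$. Thus $E$ is Koszul of finite global dimension, and $H_iK(B,A)=\operatorname{Tor}^E_i(B,k)$.
* **(K2)** The module $M$ is generated by $M_0$ and has a linear resolution if and only if $K(E,M)$ is acyclic.
* **(K3)** Let $P$ be a finite complex of finitely generated graded free left $E$-modules, in degrees $i\ge0$, with $P_i$ generated in degree $i$. Then $P\cong K(E,M)$ for some $M$.

A non-zero graded factor algebra $B$ of $E$ will be called an *admissible quotient* if $B$ is left noetherian and $\operatorname{Tor}_2^E(B,k)=0$.

**2.2. Proposition.** *If $E(A)$ has an admissible quotient, then $A$ is absolutely Koszul.*

Proof. Let $B=E/I$ be admissible. Then $\operatorname{Tor}^E_1(I,k)=0$, so the graded right module $I$ is free. Hence
$$\operatorname{Tor}^E_i(B,-)=0\quad\text{for } i\ge2. \tag{1}$$

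Let $0\to Z\to P_1\to P_0\to H\to0$ be an exact sequence of graded left $E$-modules, with $P_0,P_1$ finitely generated and free. The kernel of $B\otimes_EZ\to B\otimes_EP_1$ is $\operatorname{Tor}_2^E(B,H)=0$. Since $B$ is left noetherian, $B\otimes_EZ$ is finitely generated. So $k\otimes_EZ$ is finite-dimensional, and $Z$ is finitely generated.

Thus $E$ is graded coherent. Its finitely presented graded left modules are closed under kernels, cokernels and extensions, and they have finite resolutions by finitely generated free modules.

Now let $M$ be any $A$-module. The long exact sequence and induction on the length of $M$ show that $H=\operatorname{Ext}_A(M,k)$ is a finitely presented graded $E$-module. Hence $\operatorname{Tor}^E(k,H)$ is finite-dimensional.

Let $F$ be the minimal resolution of $M$. Up to sign, the linear part of its differential is dual to the Yoneda product $E_1\otimes H_{i}\to H_{i+1}$. So the $k$-dual of $\operatorname{lin}F$ is the Koszul complex $A^*\otimes H$. By the right-handed form of (K1), its homology is $\operatorname{Tor}^E(k,H)$. Therefore $H_i(\operatorname{lin}F)=0$ for all large $i$, and $\Omega^nM$ is Koszul for large $n$. $\square$

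**2.3. Trivial extensions.** Let $M$ be a graded $A$-module as in 2.1. We denote by $A\ltimes M$ the trivial extension, with $M_i$ placed in degree $i+1$.

**Proposition.** *Let $B$ be an admissible quotient of $E=E(A)$, and assume that $K(B,M)$ is acyclic. Then $A'=A\ltimes M$ is Koszul, and $B$ is an admissible quotient of $E'=E(A')$ by means of the map $E'\to E$ induced by $A\subseteq A'$.*

Proof. Write $B=E/I$. By induction, each $I^j$ is a free right $E$-module, since then $I^{j+1}\cong I^j\otimes_EI$. So $I^j/I^{j+1}\cong I^j\otimes_EB$ is a direct sum of shifted copies of $B$. The filtration of $E$ by the $I^j$ is finite in each degree. It follows that $K(E,M)$ is acyclic.

By (K2), $M$ has a linear resolution. Gulliksen's formula [G], in its graded form, reads
$$P^{A'}_k=\frac{P^A_k}{1-z\,P^A_{M(-1)}},$$
where $z$ records homological degree. It shows that $k$ has a linear resolution over $A'$.

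The space $E'_1$ is $A_1^*\oplus M_0^*$, and $M_0^*$ acts as zero on $B$. Thus $K(B,A')$ is the direct sum of $K(B,A)$ and a shift of $K(B,M)$. We get
$$\operatorname{Tor}^{E'}_2(B,k)=H_2K(B,A)\oplus H_1K(B,M)=0.\qquad\square$$

**2.4. Lie elements.** For homogeneous elements put $[v,w]=vw-(-1)^{|v||w|}wv$. A *Lie element* is a homogeneous linear combination of iterated brackets of elements of degree 1.

In the situation of 2.3, the projection $A'\to A$ makes $E$ a subalgebra of $E'$. Let $N=H_0K(E,M)$. This left $E$-module has generators $M_0^*$, in degree 0, and relations $\sum_ix_i\,(X_i\xi)=0$ for $\xi\in M_1^*$.

**Lemma.** *There is an injective linear map $\iota:N\to E'$, raising degrees by 1, such that:*

*(a) $\iota(hv)=[h,\iota(v)]$ for all Lie elements $h$ of $E$ and all homogeneous $v\in N$;*

*(b) for homogeneous $v$, the element $\iota(v)$ is a Lie element in the kernel of $E'\to E$.*

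Proof. The relations of $E$ are linear combinations of the elements $x_i^2$ and $[x_i,x_j]$, and $[x_i,[x_i,w]]=[x_i^2,w]$. Hence $x_i\cdot w=[x_i,w]$ makes $E'$ a left $E$-module. By the Jacobi identity, every Lie element $h$ acts as $[h,-]$.

The defining relations of $E'$ are those of $E$, together with
$$\sum_i[x_i,X_i\xi]=0\qquad(\xi\in M_1^*).$$
So the inclusion $M_0^*\subseteq E'_1$ extends to an $E$-linear map $\iota$, and (a) and (b) hold.

To see that $\iota$ is injective, let $E'$ act on $k\oplus N$ by
$$x_i(c,v)=(0,x_iv),\qquad u(c,v)=(0,cu)\quad(u\in M_0^*).$$
The relations are satisfied. Induction on the degree of $v$ gives $\iota(v)(1,0)=(0,v)$. $\square$

## 3. An obstruction to Golod homomorphisms.

**3.1. Homotopy Lie algebras.** We recall the facts we need. They hold in every characteristic; see [Av3, section 10] and, for (L3), [Av1].

* **(L1)** For a commutative noetherian local ring $R$ with residue field $k$, the algebra $\operatorname{Ext}_R(k,k)$ is the enveloping algebra $U\pi(R)$ of a graded Lie algebra. The functor $\pi$ is contravariant, and $\pi^1(R)=\operatorname{Ext}^1_R(k,k)$. The Poincaré–Birkhoff–Witt theorem holds. In particular, $U\mathfrak g$ is free over $U\mathfrak h$, on either side, for each graded subalgebra $\mathfrak h\subseteq\mathfrak g$.
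* **(L2)** If $Q$ is a complete intersection, then $\pi^{>2}(Q)=0$.
* **(L3)** If $Q\to R$ is a Golod homomorphism, then $\pi(R)\to\pi(Q)$ is surjective and its kernel is free.

A positively graded Lie algebra $\mathfrak h$ is free if and only if $U\mathfrak h$ is a free associative algebra on homogeneous generators. An equivalent condition is $\operatorname{Tor}_2^{U\mathfrak h}(k,k)=0$. Graded subalgebras of free Lie algebras are free.

By (L2) and (L3), the Backelin–Roos property implies that $\pi^{>2}(A)$ is free. By (L1), the Lie elements of $E(A)$ lie in $\pi(A)$. Also, if $A$ is an algebra retract of $A'$, then $\pi(A)$ is a subalgebra of $\pi(A')$.

**3.2. Lemma.** *Let $\mathfrak h$ be a free graded Lie algebra.*

*(a) If $f,g\in\mathfrak h$ have the same degree and $[f,g]=0$, then $f,g$ are linearly dependent.*

*(b) An abelian graded subalgebra concentrated in even degrees has dimension at most 1.*

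Proof. In the free algebra $U=U\mathfrak h$, a word has at most one left factor of a given degree. So multiplication $U_d\otimes U_d\to U_{2d}$ is injective. If $f,g\in U_d$ satisfy $fg=\pm gf$, then $f\otimes g=\pm g\otimes f$, and $f,g$ are dependent. This gives (a).

For (b), let $f,g$ be independent commuting elements of even degrees. By (L1) they generate a polynomial ring in two variables. Then $f^{|g|}$ and $g^{|f|}$ are independent, commute, and have the same degree, which is impossible. $\square$

## 4. The short algebras $A_f$.

We fix a non-zero homogeneous element $f=\sum_wc_ww$ of degree $d\ge1$ in the free algebra $k\langle x,y\rangle$.

**4.1. The starting point.** Let
$$C=k[X,Y,T]/(X^2,XY,Y^2,T^2).$$
This is a tensor product of two algebras with radical square zero, so it is Koszul. We have
$$E(C)=k\langle x,y,t\rangle/(xt+tx,\ yt+ty).$$

Let $B'$ be the enveloping algebra of the ordinary (not super) free nilpotent Lie algebra of class $d$ on $x,y$. It is a graded noetherian domain, and $k\langle x,y\rangle\to B'$ is bijective in degrees at most $d$. Let $B$ be the skew polynomial ring $B'[t]$, with $tb=(-1)^{|b|}bt$ for homogeneous $b\in B'$.

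Then $B$ is a noetherian domain and a graded factor algebra of $E(C)$. The elements $x$, $f$ and $\tilde f$ are non-zero in $B'=B/Bt$.

The second differential of $K(B,C)$ is
$$B^2\to B^3,\qquad(b_1,b_2)\mapsto(b_1t,\ b_2t,\ b_1x+b_2y).$$
It is injective. So $B$ is an admissible quotient of $E(C)$.

**4.2. Linearization.** Let $\Sigma$ be the set of proper right factors of the words occurring in $f$, including the empty word $\emptyset$. Below, $\ell$ denotes one of the letters $x,y$. Consider the following equations in unknowns $h_s$, for $s\in\Sigma$:
$$t\,h_{\ell s}-\ell\,h_s=0\quad(\ell s\in\Sigma),\qquad\qquad\sum_{\ell s}c_{\ell s}\,\ell\,h_s=0. \tag{2}$$
The last sum runs over the words $\ell s$ occurring in $f$.

Index an equation of the first kind by $\ell s$, and the last equation by $\emptyset$. Then (2) reads $\sum_s\Phi_{rs}h_s=0$ for $r\in\Sigma$. Here
$$\Phi=x\Phi^x+y\Phi^y+t\Phi^t$$
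is a square matrix, and $\Phi^x,\Phi^y,\Phi^t$ have entries in $k$.

**Lemma.** *If elements $h_s$ of a left $E(C)$-module satisfy (2), then*
$$t^{|s|}h_s=\pm\,s\,h_\emptyset\quad(s\in\Sigma),\qquad f\,h_\emptyset=0 .$$

Proof. We have
$$t^{|s|+1}h_{\ell s}=t^{|s|}\ell\,h_s=(-1)^{|s|}\ell\,t^{|s|}h_s .$$
The first formula follows by induction, with a sign that depends only on $|s|$. Multiplying the last equation of (2) by $t^{d-1}$ now gives $\pm fh_\emptyset=0$. $\square$

Let $M_f$ be the graded $C$-module with basis $U_s$ in degree 0 and basis $Z_r$ in degree 1, where $s,r\in\Sigma$, and
$$XU_s=\sum_r\Phi^x_{rs}Z_r,\qquad YU_s=\sum_r\Phi^y_{rs}Z_r,\qquad TU_s=\sum_r\Phi^t_{rs}Z_r .$$
We define
$$A_f=C\ltimes M_f .$$
Its Hilbert series is $1+(|\Sigma|+3)z+(|\Sigma|+2)z^2$.

**4.3. Proposition.** *The complex $K(B,M_f)$ is acyclic. Hence $A_f$ is Koszul, $B$ is an admissible quotient of $E(A_f)$, and $A_f$ is absolutely Koszul.*

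Proof. The only differential is right multiplication by $\Phi$ on row vectors in $B^\Sigma$. Let $D$ be the skew field of fractions of $B$. Since $f$ and $t$ are non-zero in $D$, Lemma 4.2 shows that (2) has only the zero solution in $D$. So the square matrix $\Phi$ is invertible over $D$, and the differential is injective. Now apply 2.3 and 2.2. $\square$

**4.4. Commuting elements.** Define Lie elements $f_1=y$ and $f_{d+1}=[x,f_d]$. The coefficient of $x^{d-1}y$ in $f_d$ is 1, so $f_d\ne0$. For example,
$$f_3=x^2y-yx^2 .$$

**Proposition.** *Let $f=f_d$. Then $\pi^d(A_f)$ contains an element $g$ such that $f,g$ are linearly independent and $[f,g]=0$. If $A_f$ is an algebra retract of $A'$, then $\pi^{\ge d}(A')$ is not free.*

Proof. The module $N=H_0K(E(C),M_f)$ has generators $u_s$, for $s\in\Sigma$, and defining relations (2). With $\iota$ as in 2.4, put
$$g=\iota(t^{d-1}u_\emptyset).$$
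This is a Lie element of degree $d$. By Lemma 4.2 we have $fu_\emptyset=0$. Therefore
$$[f,g]=\iota(f\,t^{d-1}u_\emptyset)=\pm\iota(t^{d-1}f\,u_\emptyset)=0 .$$

Regard $k[t]$ as an $E(C)$-module on which $x,y$ act as zero. There is a homomorphism $N\to k[t]$ which sends $u_\emptyset$ to 1 and all other $u_s$ to 0. Thus $t^{d-1}u_\emptyset\neq0$, and $g\ne0$ since $\iota$ is injective.

The map $E(A_f)\to E(C)$ kills $g$ but not $f$. So $f,g$ are independent. The last assertion follows from 3.1 and 3.2 (a). $\square$

**4.5. Proof of Theorem 1.** Take $f=f_3$. Then $\Sigma=\{\emptyset,x,x^2,y,xy\}$. Number these words $0,\dots,4$. The system (2) becomes
$$th_1=xh_0,\quad th_2=xh_1,\quad th_3=yh_0,\quad th_4=xh_3,\quad xh_4=yh_2 .$$

The algebra $A_f$ has Hilbert type $(8,7)$. The 29 independent quadrics listed in Theorem 1 vanish in $A_f$. Since $A_f$ is Koszul, hence quadratic, and $36-7=29$, they define it.

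By 4.3, $A_f$ is absolutely Koszul. By 4.4, $\pi^{>2}(A_f)$ is not free. So $A_f$ does not have the Backelin–Roos property.

Now let $7\le a\le e-1$. Let $L$ be the $C$-module $C/(X,Y)$. The differential of $K(B,L)$ is multiplication by $t$, so this complex is acyclic. So is $K(B,k)$. The algebra
$$C\ltimes\bigl(M_f\oplus L^{a-7}\oplus k^{e-a-1}\bigr)$$
is short of Hilbert type $(e,a)$. It is absolutely Koszul by 2.3 and 2.2. It has $A_f$ as a retract, so by 4.4 it does not have the Backelin–Roos property. $\square$

**4.6. Remark.** If $k$ contains an element $q\ne0,\pm1$, then for $f=f_3$ one may replace $B'$ by the quantum plane with relation $xy=qyx$. There $f=(q^2-1)yx^2\neq0$. In the Yoneda algebra of a complete intersection, on the other hand, squares of elements of degree 1 are central, so $f_3$ vanishes. This difference is what the example exploits.

## 5. Gorenstein algebras.

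Let $A=A_f$ and $B$ be as in section 4. Let $W=A^*$ be the injective hull of $k$, graded by $W_i=A_{2-i}^*$. The trivial extension
$$G_f=A\ltimes W$$
is a commutative local Gorenstein algebra with socle in degree 3.

**5.1. Proposition.** *The algebra $G_f$ is absolutely Koszul.*

Proof. By 4.3, 2.3 and 2.2, it suffices to show that $K(B,W)$ is acyclic. This means that
$$0\to B\otimes A_0\to B\otimes A_1\to B\otimes A_2$$
is exact. The generators $u_s$ of $E(A)$ act as zero on $B$. So the sequence is the direct sum of two sequences, corresponding to $A=C\oplus M_f$.

The first is $0\to B\to B^3\to B^2$, with maps
$$b\mapsto(bx,by,bt),\qquad(b_1,b_2,b_3)\mapsto(b_1t+b_3x,\ b_2t+b_3y).$$
The left map is injective. Let $(b_1,b_2,b_3)$ lie in the kernel of the right map. Then $b_3x\in Bt$. Since $B/Bt$ is a domain in which $x\ne0$, we have $b_3=bt$ for some $b$. Now $b_1t=-btx=bxt$, so $b_1=bx$. In the same way $b_2=by$. Thus the first sequence is exact.

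The second is $0\to0\to B^\Sigma\to B^\Sigma$, with map
$$(b_s)_s\mapsto\Bigl(\sum_sb_s\Phi_{rs}\Bigr)_r .$$
Make $B$ a left $E(C)$-module by $h*b=b\tilde h$. An element of the kernel is then a solution of (2). Lemma 4.2 gives
$$b_\emptyset\tilde f=0,\qquad b_st^{|s|}=\pm b_\emptyset\tilde s .$$
Since $B$ is a domain and $\tilde f\ne0$, all $b_s$ vanish. $\square$

**5.2. Proof of Theorems 2 and 3.** Let $f=f_d$. Both $A_f$ and $G_f$ are absolutely Koszul, and both have $A_f$ as a retract. By 4.4, neither has $\pi^{\ge d}$ free. The choice $d=n+1$ gives Theorem 3.

For $d=3$, the algebra $G_f$ does not have the Backelin–Roos property. Its Hilbert series is
$$(1+8z+7z^2)+z(7+8z+z^2)=1+15z+15z^2+z^3 .$$
This gives Theorem 2. $\square$

## 6. Chains of Golod homomorphisms.

**6.1. Lemma.** *Let $\mathfrak h$ be a graded ideal of finite codimension in $\pi=\pi(A)$. Then $B=U(\pi/\mathfrak h)$ is an admissible quotient of $E(A)$ if and only if $\mathfrak h$ is free.*

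Proof. By (L1), $B$ is a finite module over the enveloping algebra of the even part of $\pi/\mathfrak h$. So $B$ is noetherian. Also $B=k\otimes_{U\mathfrak h}E$, and $E$ is free over $U\mathfrak h$. Hence
$$\operatorname{Tor}_2^E(B,k)=\operatorname{Tor}_2^{U\mathfrak h}(k,k).\qquad\square$$

In particular, by 2.2, $A$ is absolutely Koszul if $\pi^{>m}(A)$ is free for some $m$.

**6.2. Proposition.** *Let $n\ge1$ and $r\ge0$. There is a commutative finite-dimensional graded Koszul algebra $A$ such that:*

*(i) $\pi^{>m}(A)$ is free for some $m$;*

*(ii) $\pi(A)$ has an abelian subalgebra $\mathfrak a$ of dimension $r$, spanned by Lie elements of even degrees greater than $n$.*

Proof. We use induction on $r$. For $r=0$ take $A=k$. Let $A$ and $\mathfrak a$ be given for some $r$. We construct an algebra $A'$ for $r+1$ in four steps.

(1) *Adjoining a variable.* Let $A^+=A\otimes k[T]/(T^2)$. This algebra is Koszul. Its Yoneda algebra $E^+$ is the skew polynomial ring $E[t]$, with $th=(-1)^{|h|}ht$, and $\pi^{>2}(A^+)=\pi^{>2}(A)$.

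Choose $m\ge2$ so large that $\pi^{>m}(A^+)$ is free and meets $\mathfrak a$ in zero. By 6.1,
$$B=U\bigl(\pi(A^+)/\pi^{>m}(A^+)\bigr)$$
is an admissible quotient of $E^+$.

(2) *A linear module.* Put $H=E^+\otimes_{U\mathfrak a}k$. The algebra $U\mathfrak a$ is a polynomial ring, and both $E^+$ and $B$ are free over it. So $H$ has a finite resolution by finitely generated free modules, and
$$\operatorname{Tor}_i^{E^+}(B,H)=0\quad\text{for } i>0 .$$

Choose $j$ such that $\operatorname{Tor}_i^{E^+}(k,H)$ lies in degrees at most $i+j$, for all $i$. The module $H/H_{\ge j}$ is finite-dimensional and lies in degrees below $j$. Since $E^+$ is Koszul, $\operatorname{Tor}^{E^+}_{i+1}(k,H/H_{\ge j})$ also lies in degrees at most $i+j$.

The long exact sequence shows that $\operatorname{Tor}_i^{E^+}(k,H_{\ge j})$ is finite-dimensional and concentrated in degree $i+j$. Let $N$ be $H_{\ge j}$, shifted so that it is generated in degree 0. By (K3), its minimal resolution is $K(E^+,M)$ for a graded $A^+$-module $M$.

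(3) *The new algebra.* By formula (1) in 2.2, we have $\operatorname{Tor}^{E^+}_{i+1}(B,H/H_{\ge j})=0$ for $i>0$. Hence $\operatorname{Tor}^{E^+}_i(B,N)=0$ for $i>0$. This says that $K(B,M)$ is acyclic. By 2.3, the algebra
$$A'=A^+\ltimes M$$
is Koszul and $B$ is an admissible quotient of $E(A')$.

The map $E(A')\to B$ is induced by the surjection $\pi(A')\to\pi(A^+)/\pi^{>m}(A^+)$. By 6.1, the kernel of this surjection is free. It contains $\pi^{>m}(A')$, so (i) holds for $A'$.

(4) *The new element.* Choose $c\ge j$ such that $c-j+1$ is even and greater than $n$. Let $v=t^c\otimes1\in H_c$, regarded as an element of $N$.

The map $E^+\to k[t]$ which kills $E_{>0}$ induces a map $H\to k[t]$. Its value on $v$ is $t^c$, so $v\ne0$. The elements of $\mathfrak a$ have even degree, so they commute with $t$ and annihilate $v$.

By 2.4, $g=\iota(v)$ is a non-zero Lie element of degree $c-j+1$, and it commutes with $\mathfrak a$. It maps to zero in $E^+$, so it does not lie in $\mathfrak a$. Thus $\mathfrak a\oplus kg$ satisfies (ii) for $r+1$. $\square$

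**6.3. Proof of Theorem 4.** Take $A$ and $\mathfrak a$ from 6.2, with $\dim\mathfrak a=r+1$. By 6.1, $A$ is absolutely Koszul.

Let $R_0\to\dots\to R_s=A$ be as in the theorem, and let $\mathfrak a_i$ be the image of $\mathfrak a$ in $\pi(R_i)$. By (L3) and 3.2 (b), the kernel of $\mathfrak a_i\to\mathfrak a_{i-1}$ has dimension at most 1. The subalgebra $\mathfrak a_0$ lies in the free Lie algebra $\pi^{>n}(R_0)$, so it also has dimension at most 1. Thus $r+1\le s+1$. $\square$

## 7. Modules of $\Omega$-growth 1.

Now $A$ is a short local algebra of Hilbert type $(e,a)$ with $e\ge1$, not necessarily commutative. Any vector space complement of $J^2$ in $J$ makes $A$ a graded algebra generated in degree 1.

Put $\beta_{ij}=\dim\operatorname{Tor}_i^A(k,k)_j$. The algebra is Koszul exactly when $\beta_{ij}=0$ for $j\ne i$. Hence $A$ and its opposite algebra have the same $\gamma_A$, and one is Koszul if and only if the other is.

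**7.1. Lemma.** *Every complex root $\lambda$ of $z^2-ez+a$ satisfies $|\lambda|\le\gamma_A$. In particular, $\gamma_A\ge e/2$.*

For $a\le e^2/4$ this is Theorem 7 of [RZ1]. The remaining case is suggested in [RZ1, 1.6].

Proof. We have $\gamma_A\ge1$, and $\beta_{ij}=0$ for $j<i$. So $\sum_{i,j}(-1)^i\beta_{ij}z^j$ converges absolutely for $|z|<1/\gamma_A$. Additivity of Hilbert series gives
$$(1+ez+az^2)\sum_{i,j}(-1)^i\beta_{ij}z^j=1 .$$
Thus $1+ez+az^2$ has no zero in this disc. If $\lambda\ne0$, then $-1/\lambda$ is such a zero, so $|\lambda|\le\gamma_A$. The two roots have sum $e$, which gives the last assertion. $\square$

**7.2. Proof of Theorem 5.** By 7.1, $\gamma(N)=1<\gamma_A$. Apply Theorems 3 and 2 of [RZ1] to the right module $\Omega N$. They say that a non-zero module of Loewy length at most 2 and growth less than $\gamma_A$ is Koszul, and that the algebra is then Koszul. So all syzygies of the left module $k$ are Koszul.

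Let $M=M_0$ be a left module. Write inductively
$$\Omega M_{j-1}=M_j\oplus k^{s_j},$$
where $M_j$ has no simple direct summand. Then
$$\Omega^nM\cong M_n\oplus\bigoplus_{j=1}^n(\Omega^{n-j}k)^{s_j}. \tag{3}$$

Put $b_m=\beta_m(N)$. For $m>n$ we have $\operatorname{Tor}_m^A(N,M)\cong\operatorname{Tor}^A_{m-n}(N,\Omega^nM)$. With (3), this gives
$$\sum_{j=1}^ns_j\,b_{m-j}\ \le\ \dim\operatorname{Tor}^A_m(N,M)\ \le\ b_m\dim M .$$

Since $\gamma(N)=1$, the series $b(z)=\sum_m b_mz^m$ converges for $0<z<1$ and tends to infinity as $z\to1$. Multiply the inequality by $z^m$, sum over $m>n$, divide by $b(z)$, and let $z\to1$. We obtain
$$s_1+\dots+s_n\le\dim M\qquad\text{for all } n .$$

So there is $n\ge1$ with $s_j=0$ for all $j>n$. The module $M_n$ has Loewy length at most 2, and none of its syzygies has a simple direct summand. By [RZ1, 4.2], it is Koszul. By (3), so is $\Omega^nM$. $\square$

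**7.3. Corollary.** *Let $A$ be short, with $e\ge3$, and not self-injective. If $A$ has a non-projective Gorenstein-projective module, then all left modules and all right modules have Koszul syzygies.*

Proof. Let $M$ be indecomposable, non-projective and Gorenstein-projective. By [RZ2], we have $a=e-1$ and $\dim JM=a\,\beta_0(M)$. Thus $\dim M=e\,\beta_0(M)$ and $\dim A=2e$, so that $\dim\Omega M=\dim M$.

The same applies to all syzygies of $M$. Hence $M$ has constant Betti numbers. So does the Gorenstein-projective right module $\operatorname{Hom}_A(M,A)$. Apply Theorem 5 on both sides. $\square$

**7.4. Example.** Let $A$ be the algebra displayed in Theorem 1. Put
$$P=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad Q=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\partial^{\pm}=XP+YQ\pm T\cdot 1=\begin{pmatrix}\pm T&Y\\Y&X\pm T\end{pmatrix}.$$
Then $\partial^+\partial^-=\partial^-\partial^+=0$.

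Each $\partial^\pm$ maps $(A_1)^2$ onto $(A_2)^2$. Indeed, it maps $(kX+kY)^2$ onto $(C_2)^2$. On the span of the $U_i$, its kernel consists of the solutions in $k^2$ of the system in 4.5, with $(x,y,t)=(P,Q,\pm1)$. Such a solution satisfies $(P^2Q-QP^2)h_0=0$. This matrix is invertible in every characteristic, so all $h_i$ vanish. Hence this part of $\partial^\pm$ is a bijection between spaces of dimension 10.

The kernel of $\partial^\pm$ on $(A_1)^2$ therefore has dimension $16-14=2$, and equals $\partial^\mp\bigl((A_0)^2\bigr)$. So the periodic complex with differentials $\partial^+,\partial^-$ is exact. Its cokernels have constant Betti numbers 2, and Theorem 5 shows again that $A$ is absolutely Koszul.

## References.

[AIS] L. L. Avramov, S. B. Iyengar, L. M. Şega. Free resolutions over short local rings. J. London Math. Soc. 78 (2008), 459–476.

[AJK] H. Ananthnarayan, O. Javadekar, R. Kumar. Purity of extremal rays of Betti cones. arXiv:2607.06394.

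[AS] R. Ahangari Maleki, L. M. Şega. The absolutely Koszul and Backelin–Roos properties for spaces of quadrics of small codimension. J. Algebra 551 (2020), 232–284.

[Av1] L. L. Avramov. Golod homomorphisms. In: Algebra, Algebraic Topology and their Interactions. Lecture Notes in Math. 1183 (1986), 59–78.

[Av2] L. L. Avramov. Local rings over which all modules have rational Poincaré series. J. Pure Appl. Algebra 91 (1994), 29–48.

[Av3] L. L. Avramov. Infinite free resolutions. In: Six Lectures on Commutative Algebra. Progr. Math. 166 (1998), 1–118.

[B] R. Bøgvad. Gorenstein rings with transcendental Poincaré-series. Math. Scand. 53 (1983), 5–15.

[BR] J. Backelin, J.-E. Roos. When is the double Yoneda Ext-algebra of a local noetherian ring again noetherian? Lecture Notes in Math. 1183 (1986), 101–119.

[CINR] A. Conca, S. B. Iyengar, H. D. Nguyen, T. Römer. Absolutely Koszul algebras and the Backelin–Roos property. Acta Math. Vietnam. 40 (2015), 353–374.

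[G] T. H. Gulliksen. Massey operations and the Poincaré series of certain local rings. J. Algebra 22 (1972), 223–232.

[HI] J. Herzog, S. Iyengar. Koszul modules. J. Pure Appl. Algebra 201 (2005), 154–188.

[HS] I. B. Henriques, L. M. Şega. Free resolutions over short Gorenstein local rings. Math. Z. 267 (2011), 645–663.

[IR] S. B. Iyengar, T. Römer. Linearity defects of modules over commutative rings. J. Algebra 322 (2009), 3212–3237.

[LR] C. Löfwall, J.-E. Roos. Cohomologie des algèbres de Lie graduées et séries de Poincaré–Betti non rationnelles. C. R. Acad. Sci. Paris 290 (1980), 733–736.

[MZ] R. Martínez-Villa, D. Zacharia. Approximations with modules having linear resolutions. J. Algebra 266 (2003), 671–697.

[P] D. Piontkovski. Coherent algebras and noncommutative projective lines. J. Algebra 319 (2008), 3280–3290.

[PP] A. Polishchuk, L. Positselski. Quadratic Algebras. University Lecture Series 37, Amer. Math. Soc. (2005).

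[R] J.-E. Roos. Good and bad Koszul algebras and their Hochschild homology connection. J. Pure Appl. Algebra 201 (2005), 295–327.

[RZ1] C. M. Ringel, P. Zhang. Koszul modules (and the $\Omega$-growth of modules) over short local algebras. arXiv preprint, December 2019, revised March 2020.

[RZ2] C. M. Ringel, P. Zhang. Gorenstein-projective modules over short local algebras. arXiv:1912.02081.

[Y] K. Yanagawa. Linearity defect and regularity over a Koszul algebra. arXiv:0707.1134.
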